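\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
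\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\newcommand{\Defsp}{\Def^{\mathrm{sp}}}

\title[Symplectic monads and low-rank bundles]{Symplectic monads and the universality of low-rank bundles in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of odd dimension $n\ge 3$. We show that every symplectic vector bundle on $X$, whatever its rank, can be turned by a monad into a stable bundle of rank $n-1$. The new bundle has the same deformation space up to smooth factors, and its restriction to a smooth curve can be prescribed.

It follows that the even Chern characters of stable bundles of rank $n-1$ are arbitrary up to a multiple and modulo powers of the hyperplane class. On $\PP^n$ their inner cohomology modules are constrained only by Serre duality. Finally, the deformation space of any coherent sheaf on $X$ occurs, up to smooth factors, on a moduli space of stable bundles of rank $n-1$. For $n\ge5$ these moduli spaces satisfy Murphy's law on every $X$.
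\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a projective variety $X$ of dimension $n$ has \emph{low rank} if its rank is smaller than $n$. The usual way to produce one is as the cohomology $\ker g/\operatorname{im} f$ of a \emph{monad}, that is, of a complex of vector bundles
\[
0\longrightarrow A\overset{f}{\longrightarrow} B\overset{g}{\longrightarrow} C\longrightarrow 0
\]
which is exact at $A$ and at $C$.

In rank at least $n$ there are general existence theorems. Maruyama \cite{Mar78} constructed stable bundles of these ranks on every smooth projective variety of dimension $n\ge2$. Mathur \cite{Mat20} proved that a bundle of such a rank on a curve in $X$ extends to a stable bundle on $X$ as soon as its determinant extends. In low rank we have instead a short list of families. On $\PP^n$, for large $n$, the known indecomposable examples have rank $n-1$. They are the instanton bundles \cite{OS86}, the Tango bundles \cite{Tan76}, weighted versions of these (see \cite{Bah15} and \cite{Cas01}), and the equivariant bundles of Boralevi, Faenzi and Lella \cite{BFL22}. On a variety with no special structure one can pull these back by a finite map to $\PP^n$. One can also use the monads $(L^\vee)^a\to\OO_X^{\,b}\to L^c$ studied by Marchesi, Macias Marques and Soares \cite{MMS18}, who extended the work of Fl\o{}ystad \cite{Flo00}. They showed, for an arithmetically Cohen--Macaulay embedding, that such a monad gives a low-rank bundle only if $n$ is odd and the rank is $n-1$. All the Chern classes obtained in these ways are multiples of powers of one divisor class.

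Here we prove that, when $n$ is odd, bundles of rank $n-1$ are as varied as symplectic bundles of arbitrary rank. Let $X$ be smooth, and let $G$ be any vector bundle on $X$ with a symplectic form with values in a line bundle. We construct a monad whose middle term is $G$ plus a sum of line bundles, whose outer terms are sums of line bundles, and whose cohomology $E$ is a symplectic bundle of rank $n-1$. The restriction of $E$ to a given smooth curve can be any symplectic bundle of that rank with values in the same line bundle (Theorem~\ref{existence}). Moreover, $E$ can be taken to be stable (Theorem~\ref{stability}).

The bundle $E$ remembers a great deal about $G$. We deduce that the even Chern characters of stable low-rank bundles can be prescribed, up to a common multiple and modulo powers of the hyperplane class (Theorem~\ref{chern}). We also deduce that any graded modules of finite length are the modules $H^i_*(E)$, $2\le i\le (n-1)/2$, of a stable bundle of rank $n-1$ on $\PP^n$ (Theorem~\ref{cohomology}). For $n=3$ the possible modules $H^1_*(E)$ were described by Rao \cite{Rao84}.

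Lastly, we turn to moduli. An irreducible moduli space of low-rank bundles is obtained in \cite{MMS18}, while singular moduli spaces of stable bundles were found by Ancona and Ottaviani \cite{AO95} and by Mir\'o-Roig \cite{MR96}. We show that the deformation space of \emph{every} coherent sheaf on $X$ occurs, up to smooth factors, on a moduli space of stable bundles of rank $n-1$ (Theorem~\ref{universality}). For $n\ge5$ we show that every singularity of finite type over $\ZZ$ occurs, whatever $X$ is (Theorem~\ref{murphy}). This is Murphy's law in the sense of Vakil \cite{Vak06}, who proved it for stable sheaves using torsion-free sheaves of rank one.

Our basic step is classical. It is the passage from a symplectic bundle with a nowhere vanishing section $s$ to the bundle $s^\perp/s$. Applied to a sum of line bundles it gives the generalised null correlation bundles \cite{Ein88}, and it was applied to other symplectic bundles of rank four on $\PP^3$ in \cite{AJTT21} and \cite{TTV18}. Its affine counterpart is the splitting of hyperbolic planes from symplectic modules \cite{Bas73}. Our contribution is to show that the step can be iterated while keeping control of restrictions to curves and of all deformations.

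The method has limits. It gives no bundle of rank at most $n-2$ and no low-rank bundle in even dimension, so Hartshorne's problem on such ranks over $\PP^n$ remains untouched. We also do not obtain Murphy's law for $n=3$.

\section{Symplectic monads}

In this section we describe the monads we use and the two steps from which they are built.

\begin{notation}
Throughout, $X$ is a smooth connected complex projective variety of odd dimension $n=2l+1\ge3$, with a very ample line bundle $L=\OO(1)$, and $M$ is any line bundle on $X$. A \emph{split bundle} is a direct sum of powers of $L$. Curves are projective, but need not be connected. Stability means slope stability. We write $H^i_*(F)=\bigoplus_m H^i(X,F(m))$.

We will often use that, for a vector bundle $F$, Serre vanishing and duality give
\begin{equation}\label{serre}
H^i(F(m))=0\qquad\text{for } 0<i<n \text{ and } |m|\gg0 .
\end{equation}
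\end{notation}

\begin{definition}
An \emph{$M$-symplectic bundle} is a vector bundle $G$, possibly zero, with an everywhere non-degenerate form $\sigma\colon\Lambda^2G\to M$. For a vector bundle $F$, the \emph{hyperbolic bundle} $\Hyp(F)$ is $F\oplus(F^\vee\otimes M)$ with its standard $M$-symplectic form.
\end{definition}

If $G$ has rank $2r$, then $\det G\cong M^r$. The Lie algebra bundle $\fsp(G)\subset\cEnd(G)$ is identified with $S^2G\otimes M^{-1}$, the product $vw$ acting by $x\mapsto\sigma(v,x)w+\sigma(w,x)v$.

Let $A$ and $B$ be split bundles, and suppose that $A$ is embedded in $G\oplus\Hyp(B)$ as an isotropic subbundle. The inclusion and its adjoint form a monad
\begin{equation}\label{M}\tag{M}
0\longrightarrow A\longrightarrow G\oplus\Hyp(B)\longrightarrow A^\vee\otimes M\longrightarrow0,
\end{equation}
whose cohomology $A^\perp/A$ is again $M$-symplectic. In particular, a nowhere vanishing section $s$ of $G(m)$ defines a line subbundle, which is automatically isotropic. It gives a monad
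\[
0\longrightarrow\OO(-m)\overset{s}{\longrightarrow}G\xrightarrow{\sigma(s,\cdot)}M(m)\longrightarrow0 ,
\]
whose cohomology we denote by $G_s$. We have $\rk G_s=\rk G-2$, and the construction commutes with restriction to subvarieties.

\begin{definition}\label{steps}
We consider two kinds of steps on $M$-symplectic bundles.
\begin{enumerate}[(i)]
\item An \emph{enlargement} replaces $G$ by $G\oplus\Hyp(\OO(-b))$. It is \emph{admissible} if $H^1$ vanishes for each of the bundles
\[
G(b),\qquad G\otimes M^{-1}(-b),\qquad M(2b),\qquad M^{-1}(-2b).
\]
\item A \emph{reduction} replaces $G$ by $G_s$, where $s\in H^0(G(m))$ vanishes nowhere. Put $Q=M(m)$. The reduction is \emph{admissible} if
\begin{gather*}
H^1(G(m))=0,\qquad H^2(G\otimes Q^{-1})=0,\\
H^j(\Lambda^{j+2}G\otimes Q^{-j}\otimes M^{-1})=0\quad\text{for }1\le j\le n-1,
\end{gather*}
and, in case $n>3$, also $H^3(Q^{-1}(-m))=0$.
\end{enumerate}
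A \emph{low-rank model} of $G$ is an $M$-symplectic bundle of rank $n-1$ obtained from $G$ by a finite sequence of admissible steps, the last of which is a reduction.
\end{definition}

By \eqref{serre}, for a given $G$ all steps with $b\gg0$ or $m\gg0$ are admissible. The vanishing conditions will only be used in Section~\ref{sectionmoduli}.

\section{Existence of monads with low-rank cohomology}

We first need nowhere vanishing sections. The following lemma is a relative form of a well-known lemma of Serre.

\begin{lemma}\label{sections}
Let $G$ be a vector bundle on $X$ of rank greater than $n$, and let $C\subset X$ be a closed subscheme, possibly empty. For $m\gg0$, every nowhere vanishing section of $G(m)|_C$ extends to a nowhere vanishing section of $G(m)$.
\end{lemma}

\begin{proof}
Take $m$ such that $\cI_C\otimes G(m)$ is globally generated and has no $H^1$. The extensions of the given section then form a non-empty affine space. Those that vanish at a fixed point of $X\setminus C$ form a subspace of codimension $\rk G>n$. Hence a general extension has no zeros.
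\end{proof}

A symplectic bundle of rank greater than $n-1$ has rank at least $n+1$, because $n$ is odd. So reductions can be performed until the rank is $n-1$. To control the outcome on a curve, we compute the effect of an enlargement followed by a reduction.

Let $C\subset X$ be a smooth curve, $x\in C$ a point, and $K$ the function field of the component containing $x$. Let $E_1$ be an $M|_C$-symplectic bundle on $C$, and trivialise $L$ and $M$ near $x$. A \emph{transvection} of the symplectic space $E_{1,x}\otimes K$ is a map
\[
\tau(w)=w+\varphi\,\sigma(w_0,w)\,w_0,\qquad \varphi\in K .
\]
After rescaling we may assume that $w_0\in E_{1,x}$. Let $E_2$ be the bundle that coincides with $E_1$ away from $x$ and has stalk $\tau(E_{1,x})$ at $x$. It is $M|_C$-symplectic, and we say that it is obtained from $E_1$ \emph{by a transvection}.

\begin{lemma}\label{transvection}
Let $E_2$ be obtained from $E_1$ by a transvection, and let $G=E_1\oplus\Hyp(\OO_C(-b))$. For $b\gg0$, and for all $m$ sufficiently large with respect to $b$, there is a nowhere vanishing section $s$ of $G(m)$ such that $G_s\cong E_2$ as symplectic bundles.
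\end{lemma}

\begin{proof}
All sheaves in this proof are on $C$. Let $t$ be a local parameter at $x$. If $\varphi$ is regular at $x$, then $E_2=E_1$, and we may replace $(w_0,\varphi)$ by $(0,t^{-1})$. So we assume that $\varphi$ has a pole of order $a\ge1$. Take $b$ such that
\[
H^1\big(E_1(b)(-ax)\big)=H^1\big(M(2b)(-ax)\big)=0 .
\]
For $m-b\gg0$ there is a section $u$ of $\OO(m-b)$ with divisor $ax+D$, where $x\notin D$. Then $\OO(m)(-D-2ax)\cong\OO(b)(-ax)$. By the choice of $b$, sections of $E_1(m)$ and of $M(m+b)$ can be prescribed arbitrarily on the divisor $D+2ax$. We choose
\begin{itemize}
\item $s_0\in H^0(E_1(m))$ vanishing on $D$, with $s_0\equiv w_0 \pmod{t^{2a}}$;
\item $v\in H^0(M(m+b))$ with no zero on $D$, with $v\equiv-(\varphi u)^{-1}\pmod{t^{2a}}$.
\end{itemize}
Note that $\varphi u$ is a unit at $x$. Thus $u$ and $v$ have no common zero, and $s=(s_0,u,v)$ is a nowhere vanishing section of $G(m)$.

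Let $e,f$ be local generators of $\OO(-b)$ and $M(b)$ with $\sigma(e,f)=1$, so that $s=s_0+ue+vf$. The formulas
\[
i_u(w)=w-\frac{\sigma(s_0,w)}{u}\,f,\qquad i_v(w)=w+\frac{\sigma(s_0,w)}{v}\,e
\]
define maps $E_1\to s^\perp$ that preserve the forms. They therefore induce symplectic isomorphisms $E_1\to G_s$ over $\{u\ne0\}$ and $\{v\neq0\}$, respectively. Subtracting $\sigma(s_0,w)(uv)^{-1}s$ from $i_v(w)$, we find that $i_v=i_u\circ\tau'$, where
\[
\tau'(w)=w-\frac{\sigma(s_0,w)}{uv}\,s_0 .
\]
Hence $i_u$ identifies $G_s$ with the bundle that coincides with $E_1$ where $u\neq0$ and has stalk $\tau'(E_{1,y})$ at each zero $y$ of $u$.

If $y\in D$, then $u$ divides $s_0$ at $y$. So $\tau'$ is regular and symplectic there, and $\tau'(E_{1,y})=E_{1,y}$. At $x$, our congruences show that $\tau'-\tau$ is divisible by $t^a$, while $\tau^{-1}$ has a pole of order at most $a$. Thus the symplectic map $\tau^{-1}\tau'=1+\tau^{-1}(\tau'-\tau)$ is regular, and $\tau'(E_{1,x})=\tau(E_{1,x})$. This proves that $G_s\cong E_2$.
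\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{existence}
Let $G$ be an $M$-symplectic bundle on $X$, of any rank. Let $C\subset X$ be a smooth curve, possibly empty, and let $F$ be an $M|_C$-symplectic bundle of rank $n-1$ on $C$. Then $G$ has a low-rank model $E$ such that
\begin{enumerate}[(i)]
\item $E$ is the cohomology of a monad of type \eqref{M};
\item $E|_C\cong F$ as symplectic bundles.
\end{enumerate}
\end{theorem}

\begin{proof}
By admissible enlargements we first make the rank at least $n+1$. By Lemma~\ref{sections} we can then perform admissible reductions until we reach a low-rank model $E'$.

On each component of $C$, identify the generic fibres of $E'|_C$ and $F$ as symplectic spaces. The two bundles then agree outside a finite set. At a point $x$ of this set both stalks have symplectic bases, so $F_x=g\big((E'|_C)_x\big)$ for some symplectic automorphism $g$ of the generic fibre. The symplectic group of a field is generated by transvections. Hence there is a sequence
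\[
E'|_C=F_0,\ F_1,\ \dots,\ F_p=F
\]
in which each bundle is obtained from the preceding one by a transvection.

Suppose that $E''$ is a low-rank model of $G$ with $E''|_C\cong F_j$, where $j<p$. Take $b\gg0$ and put $G''=E''\oplus\Hyp(\OO(-b))$, which has rank $n+1$. For $m\gg0$, Lemma~\ref{transvection} gives a nowhere vanishing section of $G''(m)|_C$ whose reduction is $F_{j+1}$. By Lemma~\ref{sections} it extends to a nowhere vanishing section $s$ on $X$. Then $G''_s$ is a low-rank model of $G$ that restricts to $F_{j+1}$. By induction we obtain (ii).

For (i), we check that every bundle in our sequence of steps can be arranged to be the cohomology $A^\perp/A$ of a monad of type \eqref{M}. This holds for $G$, with $A=B=0$. An enlargement adds a summand to $B$. A reduction by a section of twist $m$ replaces $A$ by the inverse image $A'\subset A^\perp$ of the line subbundle $\OO(-m)\subset A^\perp/A$. This is an isotropic subbundle and an extension of $\OO(-m)$ by $A$. At each reduction we were free to take $m$ as large as we wished, so we may assume that $H^1(A(m))=0$. Then $A'$ is split.
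\end{proof}

\begin{remark}
If $n$ were even, Lemma~\ref{sections} would allow reductions only from rank $n+2$ or more, and the process would stop at rank $n$.
\end{remark}

\section{Stability}

We obtain stability by prescribing a stable restriction to a suitable curve. The next lemma is well known, and we include a proof for completeness.

\begin{lemma}\label{curve}
Let $C$ be a smooth connected curve of genus $g\ge2$, and let $N$ be a line bundle on $C$. For every $l\ge1$ there is an $N$-symplectic bundle of rank $2l$ on $C$ which is stable as a vector bundle.
\end{lemma}

\begin{proof}
Let $\pi\colon C'\to C$ be a connected cyclic \'etale cover of degree $l$, with group $\Gamma$. The stable bundles $W$ of rank two on $C'$ with $\det W\cong\pi^*N$ form a family of dimension $3l(g-1)$. Suppose that the isomorphism class of $W$ is fixed by a subgroup $\Gamma'$ of order $e>1$. Since $W$ is simple and $\Gamma'$ is cyclic, $W$ descends to a stable bundle on $C'/\Gamma'$, for whose determinant there are finitely many possibilities. Such bundles $W$ depend on at most $3l(g-1)/e$ parameters. So for general $W$ the conjugates $\gamma^*W$, $\gamma\in\Gamma$, are pairwise non-isomorphic.

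The form $\Lambda^2W\to\pi^*N$, followed by the trace, makes $\pi_*W$ an $N$-symplectic bundle of rank $2l$. Let $S\subset\pi_*W$ be a non-zero subbundle with $\mu(S)\ge\mu(\pi_*W)$. Then $\pi^*S$ is a subbundle of $\pi^*\pi_*W=\bigoplus_\gamma\gamma^*W$ of slope at least $\mu(W)$, so it is the sum of some of the summands. Being $\Gamma$-invariant, it is the sum of all of them. Hence $\pi_*W$ is stable.
\end{proof}

\begin{theorem}\label{stability}
Let $H_1,\dots,H_k$ be ample line bundles on $X$. In Theorem~\ref{existence}, the bundle $E$ can be chosen to be stable with respect to each $H_i$.
\end{theorem}

\begin{proof}
For each $i$ in turn, let $C_i$ be the intersection of $n-1$ general divisors in a high multiple of $H_i$. It is a smooth connected curve of genus at least two. Since $n-1\ge2$, it is disjoint from $C$ and from the curves already chosen. We apply Theorem~\ref{existence} to $C\sqcup C_1\sqcup\dots\sqcup C_k$, prescribing $F$ on $C$ and a bundle given by Lemma~\ref{curve} on each $C_i$.

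Then $E|_{C_i}$ is stable. By openness of stability, so is the restriction of $E$ to a general complete intersection curve of the same type. A saturated subsheaf contradicting $H_i$-stability would restrict to a subbundle contradicting stability on such a curve.
\end{proof}

From now on, ``stable'' refers to a polarisation fixed in advance. Taking $G=0$ we get an extension theorem one rank below that of \cite{Mat20}.

\begin{corollary}
Every $M|_C$-symplectic bundle of rank $n-1$ on a smooth curve $C\subset X$ extends to a stable bundle on $X$. In particular, a bundle of rank two on a smooth curve in a smooth projective threefold extends if and only if its determinant does.
\end{corollary}

\section{Invariants of vector bundles of low rank}

The outer terms of \eqref{M} are sums of line bundles, so $E$ inherits most invariants of $G$. We begin with Chern classes. Let $h=c_1(L)$.

\begin{theorem}\label{chern}
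For every $\xi\in K_0(X)$ there is a stable $\OO_X$-symplectic bundle $E$ of rank $n-1$ such that $[E]-\xi-\xi^\vee$ is an integral combination of powers of $[L]$.

Consequently, given classes $z_i\in\CH^{2i}(X)_\QQ$ for $1\le i\le l$, there are such a bundle $E$ and an integer $N>0$ with
\[
\ch_{2i}(E)\in Nz_i+\QQ\,h^{2i}\qquad\text{for }1\le i\le l .
\]
\end{theorem}

\begin{proof}
Write $\xi=[F_1]-[F_2]$ with $F_1$ and $F_2$ vector bundles. Choose a surjection $P\to F_2$ from a split bundle, with kernel $F_3$. Then $\xi=[F_1\oplus F_3]-[P]$. The first statement follows from Theorem~\ref{stability} applied to $M=\OO_X$ and $G=\Hyp(F_1\oplus F_3)$. For the second, the Chern character is an isomorphism $K_0(X)_\QQ\to\CH^*(X)_\QQ$, so we can choose $\xi$ such that $\ch(\xi)$ is a positive integral multiple of $\sum z_i$.
\end{proof}

\begin{example}
Let $X$ be the Grassmannian of planes in $\PP^5$, of dimension $9$, and let $S$ be its tautological bundle. Starting from $G=S\oplus S^\vee$, we get a stable bundle of rank $8$ with trivial determinant whose second Chern class is not a multiple of $h^2$. It is therefore neither a pullback from $\PP^9$ nor the cohomology of a monad of sums of line bundles.
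\end{example}

Next we consider the \emph{inner} cohomology modules $H^i_*(E)$, $2\le i\le n-2$, on projective space. Mohan Kumar, Peterson and Rao \cite{KPR03} proved that a bundle on $\PP^n$, $n\ge4$, of rank less than $2\lfloor n/2\rfloor$ is split if these modules vanish. In rank $n-1$, with $n$ odd, the modules are unrestricted in the following sense.

\begin{theorem}\label{cohomology}
Let $n=2l+1\ge5$, let $e\in\ZZ$, and let $N_2,\dots,N_l$ be graded $\CC[x_0,\dots,x_n]$-modules of finite length. There is a stable $\OO(e)$-symplectic bundle $E$ of rank $n-1$ on $\PP^n$ such that
\[
H^i_*(E)\cong N_i\qquad\text{for }2\le i\le l .
\]
\end{theorem}

The remaining inner modules of $E$ are determined from these by Serre duality.

\begin{proof}
Let $F_i$ be the sheaf associated to the $(i+1)$-st syzygy module of $N_i$. It is a vector bundle with $H^i_*(F_i)\cong N_i$, and $H^j_*(F_i)=0$ for the other $j$ with $0<j<n$. Put $F=\bigoplus F_i$, $M=\OO(e)$ and $G=\Hyp(F)$. By Serre duality $H^i_*(F^\vee)=0$ for $1\le i\le l$, so $H^i_*(G)\cong N_i$ for $2\le i\le l$.

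Let $E$ be given by Theorem~\ref{stability}. The bundles $A$, $\Hyp(B)$ and $A^\vee\otimes M$ are split. The sequences
\[
0\to A^\perp\to G\oplus\Hyp(B)\to A^\vee\otimes M\to0,\qquad 0\to A\to A^\perp\to E\to0
\]
therefore give $H^i_*(E)\cong H^i_*(G)$ for $2\le i\le n-2$.
\end{proof}

\begin{remark}
Taking all $N_i=0$, we see from \cite{KPR03} that the rank in Theorem~\ref{cohomology} cannot be lowered.
\end{remark}

\section{Deformations and the moduli problem}\label{sectionmoduli}

We work with functors on local Artin $\CC$-algebras $R$. For a coherent sheaf $\cF$ we write $\Def(\cF)$ for its deformation functor. For an $M$-symplectic bundle $G$ we write $\Defsp(G)$ for the functor of deformations of $(G,\sigma)$ with $M$ fixed. Deformation functors of sheaves on $X$, or of finite diagrams of such sheaves, have hulls \cite{Sch68}. If $E$ is stable, the hull of $\Def(E)$ is the complete local ring of the moduli space at $[E]$ (see \cite{HL10}, Theorem 4.5.1).

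We write $\cD\sim\cD'$, and say that two functors have the same \emph{singularity type}, if their hulls become isomorphic after adjoining finitely many power series variables to each. This holds whenever there is a smooth morphism $\cD\to\cD'$. We use the following standard facts (see \cite{FM98} and \cite{Ill71}).
\begin{enumerate}[(a)]
\item A morphism of deformation functors which is surjective on tangent spaces is smooth if its source is smooth, or if it is injective on compatible obstruction spaces.
\item Vector bundles, symplectic bundles, and symplectic bundles with a line subbundle have locally trivial deformations. The tangent and obstruction spaces are $H^1$ and $H^2$ of the bundle of infinitesimal automorphisms, and they are compatible with change of structure group.
\item In characteristic zero, deformations of line bundles on $X$ are unobstructed.
\end{enumerate}

Our first aim is to compare all the deformations of a low-rank model, as a vector bundle, with the symplectic deformations of the original bundle.

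\begin{theorem}\label{deformations}
If $E$ is a low-rank model of an $M$-symplectic bundle $G$, then $\Def(E)\sim\Defsp(G)$.
\end{theorem}

\begin{proof}
We show that admissible steps preserve the singularity type of $\Defsp$, and then that $\Def(E)\sim\Defsp(E)$. In each part, $G$ denotes the bundle to which the step is applied.

\smallskip\noindent\emph{Enlargements.}
Let $G'=G\oplus\Hyp(\OO(-b))$. The morphism
\[
\Defsp(G)\times\Def(\OO(-b))\longrightarrow\Defsp(G')
\]
corresponds to the inclusion $\fsp(G)\oplus\OO\subset\fsp(G')$. This is a direct summand, and its complement is the sum of the four bundles in Definition~\ref{steps}(i). So the morphism is bijective on $H^1$ and injective on $H^2$, hence smooth. By (c), $\Defsp(G')\sim\Defsp(G)$.

\smallskip\noindent\emph{Reductions.}
Let $s\in H^0(G(m))$ define an admissible reduction, and let $Q=M(m)$. Let $\cD$ be the functor of deformations of $G$ together with the line subbundle $s\colon\OO(-m)\to G$, where the line bundle is allowed to deform. The forgetful morphism $\cD\to\Defsp(G)$ is smooth. Indeed, the line bundle lifts by (c), and then the map lifts because $H^1(G(m))=0$.

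The bundle of infinitesimal automorphisms for $\cD$ is the subalgebra $\mathfrak p\subset\fsp(G)$ preserving the line. Reduction defines a morphism $\cD\to\Defsp(G_s)$, corresponding to the natural map $\mathfrak p\to\fsp(G_s)$. Locally, write $G=\langle s,f\rangle\oplus W$ with $\sigma(s,f)=1$ and $W=\langle s,f\rangle^\perp$. Then
\[
\mathfrak p=S^2W\oplus sW\oplus\langle s^2,sf\rangle=S^2W\oplus sG ,
\]
and the map to $\fsp(G_s)$ is the projection onto $S^2W$. Globally we obtain an exact sequence
\[
0\longrightarrow G\otimes Q^{-1}\longrightarrow\mathfrak p\longrightarrow\fsp(G_s)\longrightarrow0 .
\]
Since $H^2(G\otimes Q^{-1})=0$, the morphism $\cD\to\Defsp(G_s)$ is surjective on $H^1$ and injective on $H^2$. So it is smooth, and $\Defsp(G_s)\sim\Defsp(G)$.

\smallskip\noindent\emph{The last step.}
Now let $E=G_s$ with $\rk G=n+1$. We have
\[
\cEnd(E)=\fsp(E)\oplus(\Lambda^2E\otimes M^{-1}),\qquad \Lambda^2E\otimes M^{-1}=\OO\oplus\Lambda_0 ,
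\]
where $\Lambda_0$ is the kernel of $\sigma$. We claim that $H^1(\Lambda_0)=0$. Granting this, the morphism $\Defsp(E)\times\Def(\OO)\to\Def(E)$ given by the tensor product is bijective on $H^1$ and injective on $H^2$, which finishes the proof.

If $n=3$ then $\Lambda_0=0$, so let $n\ge5$. Put $K=\ker(G\to Q)$. The Koszul complex of $G\to Q$ gives a resolution
\[
0\to\Lambda^{n+1}G\otimes Q^{1-n}\to\dots\to\Lambda^4G\otimes Q^{-2}\to\Lambda^3G\otimes Q^{-1}\to\Lambda^2K\to0 .
\]
It has only $n-1$ terms, because $\rk G=n+1$. Admissibility therefore gives $H^1(\Lambda^2K\otimes M^{-1})=0$. Consider the exact sequences
\begin{gather*}
0\to E\otimes Q^{-1}\to\Lambda^2K\otimes M^{-1}\to\Lambda^2E\otimes M^{-1}\to0,\\
0\to Q^{-1}(-m)\to K\otimes Q^{-1}\to E\otimes Q^{-1}\to0,\\
0\to K\otimes Q^{-1}\to G\otimes Q^{-1}\to\OO\to0 .
\end{gather*}
Using $H^3(Q^{-1}(-m))=0$ in the second and $H^2(G\otimes Q^{-1})=0$ in the third, we get
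\[
h^1(\OO)+h^1(\Lambda_0)\le h^2(E\otimes Q^{-1})\le h^2(K\otimes Q^{-1})\le h^1(\OO).
\]
This proves the claim.
\end{proof}

\subsection*{Arbitrary coherent sheaves}
We pass from sheaves to bundles by taking syzygies. Comparing two deformation functors through the functor of a pair is a familiar device (see for instance Kleppe \cite{Kle10}). For a surjection $P\to\cF$ from a vector bundle, let $\Def(P\to\cF)$ be the functor of deformations $P_R$ of $P$ together with an $R$-flat quotient $\cF_R$ lifting $\cF$.

\begin{lemma}\label{kernel}
Let $0\to\cK\overset{\iota}{\to}P\to\cF\to0$ be an exact sequence of coherent sheaves, with $P$ locally free and $\Ext^2(\cF,P)=0$. Then the morphism $\Def(P\to\cF)\to\Def(\cK)$ is smooth.
\end{lemma}

\begin{proof}
By hypothesis, composition with $\iota$ is injective on $\Ext^2(P,P)$ and maps $\Ext^1(P,P)$ onto $\Ext^1(\cK,P)$. Let $R'\to R$ be a surjection whose kernel has length one. Suppose we are given $\iota_R\colon\cK_R\to P_R$ and a lift $\cK_{R'}$ of $\cK_R$.

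Obstruction classes of sheaves are functorial (\cite{Ill71}, Chapter IV, \S3), so
\[
o(P_R)\circ\iota=\iota\circ o(\cK_R)=0 .
\]
Hence $o(P_R)=0$, and $P_R$ has a lift $P_{R'}$. The obstruction to lifting $\iota_R$ lies in $\Ext^1(\cK,P)$. It changes by $\eta\circ\iota$ when $P_{R'}$ is changed by $\eta\in\Ext^1(P,P)$, so it vanishes for a suitable $P_{R'}$. Any lift of $\iota$ is injective with flat cokernel, since $\iota$ is injective.
\end{proof}

\begin{theorem}\label{universality}
For every coherent sheaf $\cF$ on $X$ there is a stable $M$-symplectic vector bundle $E$ of rank $n-1$ such that $\Def(E)\sim\Def(\cF)$.
\end{theorem}

\begin{proof}
For $d\gg0$ the sheaf $\cF(d)$ is globally generated, $H^1(\cF(d))=0$, and
\[
\Ext^2(\cF,\OO(-d))\cong H^{n-2}(\cF\otimes\omega_X(d))^*=0 .
\]
We choose sections of such twists $\cF(d_1),\cF(d_2),\dots$ one at a time, each outside the subsheaf generated by the previous ones. By \eqref{serre} we can require that $H^1(\OO(d_i-d_j))=0$ for $i\ne j$. The process stops because $\cF$ is noetherian, and it gives a surjection $P=\bigoplus\OO(-d_i)\to\cF$. Let $\cK$ be the kernel.

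By (a), every deformation of $P$ is a sum of deformations of its summands, and so it lifts by (c). As $\Ext^1(P,\cF)=0$, it follows that $\Def(P\to\cF)\to\Def(\cF)$ is smooth. Lemma~\ref{kernel} now gives $\Def(\cK)\sim\Def(\cF)$. Repeating this $n$ times, we reach a vector bundle $F$ with $\Def(F)\sim\Def(\cF)$.

Let $G=\Hyp(F(b))$. Then
\[
\fsp(G)=\cEnd(F)\oplus\big(S^2F\otimes M^{-1}(2b)\big)\oplus\big(S^2F^\vee\otimes M(-2b)\big).
\]
For $b\gg0$ the last two summands have no $H^1$, so $\Def(F)\to\Defsp(G)$ is smooth. We conclude by Theorems~\ref{stability} and~\ref{deformations}.
\end{proof}

\subsection*{Murphy's law for bundles of low rank}
It remains to find, on the given variety $X$, sheaves with arbitrary deformation spaces. We start from plane configurations, as in \cite{Vak06}.

A \emph{configuration} consists of distinct points $v_1,\dots,v_k\in\PP^2(\CC)$, the first four in general position, and a set $T$ of triples of indices such that the points of each triple are collinear. Its deformation functor $\mathcal C$ sends $R$ to the set of lifts $v_{i,R}\in\PP^2(R)$ such that $\det(v_{a,R},v_{b,R},v_{c,R})=0$ for all $\{a,b,c\}\in T$.

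\begin{theorem}[Mn\"ev--Sturmfels universality, \cite{LV13}]\label{mnev}
Let $Z$ be a scheme of finite type over $\ZZ$, and let $z\in Z(\CC)$. There is a configuration whose deformation functor has the singularity type of $Z_\CC$ at $z$.
\end{theorem}

The incidence schemes of \cite{LV13} also record lines and fix the first four points. Each line is determined by two of its marked points, and letting the first four points move only adds a factor $\mathrm{PGL}_3$. So their theorem gives the statement above.

\begin{theorem}\label{murphy}
Let $X$ be a smooth complex projective variety of odd dimension $n\ge5$. Let $Z$ be a scheme of finite type over $\ZZ$, and let $z\in Z(\CC)$. There is a stable vector bundle $E$ of rank $n-1$ on $X$, with trivial determinant, such that the moduli space of stable bundles has at $[E]$ the singularity type of $Z_\CC$ at $z$.
\end{theorem}

\begin{proof}
By Theorems~\ref{universality} and~\ref{mnev} it is enough to find, for each configuration, a coherent sheaf $\cK$ with $\Def(\cK)\sim\mathcal C$.

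\smallskip\noindent\emph{Step 1: construction of $\cK$.}
Choose distinct points $p_\tau\in X$ for $\tau\in T$, and let $\Gamma_i=\{p_\tau: i\in\tau\}$. Take $d\gg0$ and put $d_\alpha=2^\alpha d$ for $1\le \alpha\le n-2$. Let $Y_i$ be the intersection of general divisors $D_{i,\alpha}\in|\OO(d_\alpha)|$ containing $\Gamma_i$. The sheaves $\cI_{\Gamma_i}(d_\alpha)$ are globally generated and have no $H^1$. So $Y_i$ is a smooth surface, with general tangent planes at the points of $\Gamma_i$. Since $n\ge5$, for $i\ne j$ the scheme $Y_i\cap Y_j$ is the reduced set $\Gamma_i\cap\Gamma_j$. The Koszul complex gives $H^1(\cI_{Y_i})=0$. Hence $Y_i$ is connected, and $H^1(\OO_X)\to H^1(\OO_{Y_i})$ is injective.

Represent each $v_i$ by a linear form on $\CC^3$, and consider the map
\[
\phi=(v_1,\dots,v_k)\colon\ \OO_X^{\,3}\longrightarrow\bigoplus_i\OO_{Y_i}.
\]
Let $\cK$ be its kernel and $\cQ$ its image. The support of $\cQ$ has dimension $2<n-2$, so $\Ext^2(\cQ,\OO_X)=0$ by Serre duality. By Lemma~\ref{kernel},
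\[
\Def(\cK)\sim\cD,\qquad\text{where }\cD=\Def(\OO_X^{\,3}\to\cQ).
\]

\smallskip\noindent\emph{Step 2: deformations of the surfaces.}
Fix $i$ and drop it from the notation. We claim that each restriction map
\[
H^0(\OO_{D_\alpha}(d_\alpha))\longrightarrow H^0(\OO_Y(d_\alpha))
\]
is surjective. By the Koszul complex of $Y$ in $D_\alpha$, it suffices to show that $H^j(\OO_{D_\alpha}(d_\alpha-d_J))=0$, where $J$ is a set of $j$ indices other than $\alpha$, $1\le j\le n-3$, and $d_J=\sum_{\beta\in J}d_\beta$. This group lies between $H^j(\OO_X(d_\alpha-d_J))$ and $H^{j+1}(\OO_X(-d_J))$. Both vanish by \eqref{serre}, as the twists are non-zero multiples of $d$.

The divisors $D_\alpha$ have unobstructed deformations, by (c) and because $H^1(\OO(d_\alpha))=0$. So the claim and (a) show that the Hilbert functor of $Y$ is smooth, and that every embedded deformation $Y_R$ is an intersection of deformations $D_{\alpha,R}$ of these divisors.

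Suppose now that $Y_R$ contains a deformation $\Gamma_R$ of $\Gamma$, and that $\Gamma_{R'}$ is a lift of $\Gamma_R$. We can lift each line bundle $\OO(D_{\alpha,R})$. Since $H^1(\cI_\Gamma(d_\alpha))=0$, we can then lift the equation of $D_{\alpha,R}$ to one vanishing on $\Gamma_{R'}$. Thus $Y_R$ has a lift containing $\Gamma_{R'}$.

\smallskip\noindent\emph{Step 3: flatness of the cokernel.}
Let $\cB(R)$ be the set of tuples consisting of a deformation $N_R$ of the trivial line bundle, embedded deformations $Y_{i,R}$ of the surfaces, and arbitrary lifts $v_{i,R}\in\PP^2(R)$. By Step 2, the functor $\cB$ is smooth. Each tuple defines, up to rescaling the summands of the target, a lift
\[
\phi_R\colon N_R^{\oplus3}\longrightarrow\bigoplus_iN_R|_{Y_{i,R}}
\]
of $\phi$. Let $\cB'\subset\cB$ be the closed subfunctor on which $\operatorname{coker}\phi_R$ is $R$-flat.

This cokernel is supported at the points $p_\tau$. Let $\tau=\{a,b,c\}$. Complete $v_{a,R},v_{b,R}$ to a basis of linear forms by a third form $w$, and write
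\[
v_{c,R}=\lambda v_{a,R}+\mu v_{b,R}+\delta w .
\]
The three points are distinct and collinear, so $\lambda$ and $\mu$ are units and $\delta\in\mathfrak m_R$. Also, $\delta$ is a unit multiple of $\det(v_{a,R},v_{b,R},v_{c,R})$. Near $p_\tau$ the cokernel has generators $e_a,e_b,e_c$, killed by the ideals of the respective surfaces, and relations $e_a+\lambda e_c$, $e_b+\mu e_c$ and $\delta e_c$. It is therefore isomorphic to
\[
\OO_{X_R}\big/\big(\cI_{Y_{a,R}}+\cI_{Y_{b,R}}+\cI_{Y_{c,R}}+(\delta)\big).
\]
Its closed fibre is $\CC$, so it is a cyclic $R$-module. It is flat if and only if it equals $R$. This happens exactly when $\delta=0$ and the three surfaces have a common $R$-point lifting $p_\tau$, which is then unique.

Recording $N_R$, these common points, and the $v_{i,R}$, we get a morphism
\[
\cB'\longrightarrow\Def(\OO_X)\times\prod_{\tau\in T}\widehat X_{p_\tau}\times\mathcal C ,
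\]
where $\widehat X_p$ is the functor of $R$-points of $X$ lifting $p$. It is smooth by the last paragraph of Step 2. Hence $\cB'\sim\mathcal C$.

When $\operatorname{coker}\phi_R$ is flat, the image of $\phi_R$ is a flat deformation of $\cQ$. This defines a morphism $\Psi\colon\cB'\to\cD$, and it remains to prove that $\Psi$ is smooth.

\smallskip\noindent\emph{Step 4: deformations away from the points.}
Let $U=X\setminus\{p_\tau:\tau\in T\}$ and $Y_i^\circ=Y_i\cap U$. On $U$ the surfaces are disjoint, and $\cQ|_U=\bigoplus\OO_{Y_i^\circ}$. Let $\cD_U$ be the deformation functor of $\OO_U^{\,3}\to\cQ|_U$. We claim that the morphism $\cB\to\cD_U$, sending a tuple to $\phi_R|_U$, is smooth. Since $\cB$ is smooth, we only need surjectivity on tangent spaces.

Take a first-order deformation on $U$. The deformation of $\OO_U^{\,3}$ has a class
\[
\eta\in H^1(U,\OO)\otimes\End(\CC^3)=H^1(X,\OO)\otimes\End(\CC^3).
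\]
The deformed quotient is a direct sum of deformations of the quotients $v_i\colon\OO_U^{\,3}\to\OO_{Y_i^\circ}$. Let $\cK_i\cong(\ker v_i\otimes\OO_U)\oplus\cI_{Y_i^\circ}$ be the kernel of the $i$-th one. Because this quotient deforms, the image of $\eta$ in $\Ext^1_U(\cK_i,\OO_{Y_i^\circ})$ is zero. In particular,
\[
v_i\circ\eta|_{\ker v_i}=0\quad\text{in }H^1(Y_i^\circ,\OO)\otimes(\ker v_i)^* .
\]
The maps $H^1(X,\OO)\to H^1(Y_i,\OO)\to H^1(Y_i^\circ,\OO)$ are injective, the second because we remove finitely many points from a smooth surface. So the components of $\eta$ preserve every plane $\ker v_i$. Four of these planes are in general position, hence $\eta$ is scalar.

After tensoring with a deformation of $\OO_X$, we may thus assume that $\eta=0$. The deformation of the $i$-th quotient is then an element of
\[
\Hom_U(\cK_i,\OO_{Y_i^\circ})=(\ker v_i)^*\oplus H^0(Y_i,N_{Y_i/X}).
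\]
Here we use that $Y_i$ is connected, and that sections of vector bundles on $Y_i$ extend across points. The right-hand side is the sum of the tangent spaces of $\PP^2$ at $v_i$ and of the Hilbert scheme at $Y_i$. This proves the claim.

\smallskip\noindent\emph{Step 5: $\Psi$ is smooth.}
Let $R'\to R$ be a surjection, let $\beta\in\cB'(R)$, and let $q\colon P_{R'}\to\cQ_{R'}$ be a lift of $\Psi(\beta)$. By Step 4 there is a lift $\beta'\in\cB(R')$ of $\beta$ whose map $\phi_{R'}$ is isomorphic to $q$ over $U$. The isomorphism between $P_{R'}$ and $N_{R'}^{\oplus3}$ over $U$ extends to $X$, and we use it to identify these bundles.

The targets of $q$ and of $\phi_{R'}$ are $R'$-flat, and their closed fibres have no sections with finite support. So the targets themselves have none. As the kernels of $q$ and $\phi_{R'}$ agree on $U$, they agree on $X$. Therefore $\cQ_{R'}$ is the image of $\phi_{R'}$. Its inclusion in $\bigoplus N_{R'}|_{Y_{i,R'}}$ reduces modulo $\mathfrak m_{R'}$ to the inclusion of $\cQ$ in $\bigoplus\OO_{Y_i}$, so its cokernel is flat. Hence $\beta'\in\cB'(R')$ and $\Psi(\beta')=q$.

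Altogether, $\Def(\cK)\sim\cD\sim\cB'\sim\mathcal C$.
\end{proof}

The following consequence contrasts with the irreducibility result of \cite{MMS18}.

\begin{corollary}
On every smooth complex projective variety of odd dimension $n\ge5$, there are moduli spaces of stable bundles of rank $n-1$ with arbitrarily many irreducible components through one point. There are also such moduli spaces with a component that is nowhere reduced.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{murphy} to a union of linear spaces of pairwise different dimensions that meet only at the origin, and to $\operatorname{Spec}\ZZ[t]/(t^2)$.
\end{proof}

\begin{remark}
Theorem~\ref{universality} holds for $n=3$, but the sheaf $\cK$ above needs surfaces of codimension at least three. Vakil's question on Murphy's law for curves in $\PP^3$ \cite{Vak06}, and its analogue for bundles of rank two, are not settled here.
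\end{remark}

\end{document}
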